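# Distributions with spectrum in a finite union of affine subspaces: a necessary and sufficient condition for rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Zhu decomposed the tempered distributions over a local field whose support and Fourier support lie in finite unions of affine subspaces, assuming that no pair of these subspaces is "thick". We remove this assumption, determine all relations between the summands, and decide exactly when the sum is direct. We also allow nonlinear supports. A translation-invariant family of closed sets (semialgebraic in the archimedean case) has the decomposition property if and only if it satisfies a simple covering condition. All algebraic sets satisfy it. These results follow from a distributivity theorem for arbitrary coisotropic affine subspaces of phase space.

## 1. Introduction

Let $k$ be a local field of any characteristic and $\psi$ a nontrivial unitary character of $k$. Let $E=F=k^n$, paired by $x\cdot y$. We fix Haar measures and put $\hat f(y)=\int f(x)\psi(-x\cdot y)\,dx$. Write $\mathcal S'(E)$ for the tempered distributions, $\mathcal S'_A$ for those supported in a closed set $A$, and
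$$\mathcal D(A,B)=\{f\in\mathcal S'_A:\ \operatorname{supp}\hat f\subset B\}.$$
If $k$ is non-archimedean, "smooth" means locally constant, every linear functional on $C_c^\infty$ is a tempered distribution, and assertions of continuity in the Schwartz topology are vacuous.

For an affine subspace $X$, let $L(X)=X-X$, and let $L(X)^\circ$ be its annihilator in the dual space. A pair of affine subspaces $X\subset E$, $Y\subset F$ is *thick*, *perfect* or *thin* according as $L(X)^\circ\subsetneq L(Y)$, $L(X)^\circ=L(Y)$ or $L(X)^\circ\not\subset L(Y)$.

### 1.1. Previous results

**Theorem (Sun–Zhu [SZ, Theorem A]).** *Let $\mathcal X,\mathcal Y$ be finite sets of affine subspaces of $E$ and $F$. If no pair in $\mathcal X\times\mathcal Y$ is thick, then*
$$\mathcal D(\cup\mathcal X,\cup\mathcal Y)=\bigoplus_{(X,Y)\text{ perfect}}\mathcal D(X,Y).$$

They also treat thick pairs when the members of $\mathcal X$ are mutually parallel, and likewise those of $\mathcal Y$ [SZ, Proposition 3.1]. Such parallel classes can be split off when all cross pairs are thin [SZ, Proposition 4.1]. To my knowledge, these are the best previous decomposition results.

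For nonlinear supports, Aizenbud [A] and Sun [S, Appendix C] give conditions that exclude smooth points from the support. These are vanishing results, not decompositions. A related discrete theorem is due to Herva and Kari [HK, Theorem 20]: a sparse configuration on $\mathbb Z^d$ annihilated by a product of line polynomials is a finite sum of periodic fibers.

### 1.2. New results

Call a set **tame** if it is closed and, when $k$ is archimedean, semialgebraic in the underlying real space. Call a family of closed sets **prime** if it has the following property:

> An affine subspace covered by finitely many translates of members of the family is contained in one of those translates.

**Theorem 1.** *For a translation-invariant family $\mathcal A$ of tame subsets of $E$, the following are equivalent.*

(a) *$\mathcal A$ is prime.*

(b) *For all $A_1,\dots,A_s\in\mathcal A$ and all affine subspaces $Y_1,\dots,Y_r\subset F$,*
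$$\mathcal D\Big(\bigcup_iA_i,\ \bigcup_jY_j\Big)=\sum_{i,j}\mathcal D(A_i,Y_j).$$

The summands are explicit. Let $y\in Y$, $U=L(Y)^\circ$ and $E=U\oplus E''$. Then $\mathcal D(A,Y)$ consists of the finite sums
$$\sum_\alpha \psi(u\cdot y)\,u^\alpha\otimes g_\alpha,\qquad g_\alpha\in\mathcal S'(E''),\quad U+\operatorname{supp}g_\alpha\subset A.\tag{1}$$
Here the $u^\alpha$ are monomials in real coordinates on $U$, and only $\alpha=0$ occurs if $k$ is non-archimedean.

The following families are prime, so Theorem 1 applies to their tame members.

* **Algebraic sets.** More generally, take all closed sets $A$ such that each affine subspace either lies in $A$ or meets it in a relatively nowhere dense set. By Baire's theorem this includes closed countable unions of algebraic sets.
* **Tubes** $K+L$, with $K$ compact and $L$ a subspace. If $X$ has positive dimension and lies in none of finitely many tubes, a suitable line in $X$ meets each of them in a compact set.
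* **Translates of one closed convex set**, for archimedean $k$. If finitely many of them cover $X$, every vector of $L(X)$ is a recession direction of the set.

The second theorem is set in the phase space $V=E\oplus F$, with symplectic form $\omega((x,y),(u,v))=x\cdot v-y\cdot u$. We write $\perp$ for orthogonality under $\omega$. The Weyl operators are
$$\rho(u,v)f(x)=\psi(v\cdot x-\tfrac12u\cdot v)\,f(x-u).$$

*Convention in characteristic 2.* We omit the term $\frac12u\cdot v$, and we use only isotropic subspaces that are *split*, that is, of the form $U\oplus U'$ with $U\subset E$ and $U'\subset F$. Split subspaces are closed under $+$, $\cap$ and $\perp$. They suffice for Theorem 1 and Corollary 3.

A **flat** is a coisotropic affine subspace $C=z+W^\perp$, with $W$ isotropic. Let $\mathcal H(C)$ be the space of $f\in\mathcal S'(E)$ such that, for some $m\geq1$,
$$\prod_{i=1}^m\big(\rho(w_i)-\psi(\omega(z,w_i))\big)f=0\qquad\text{for all }w_1,\dots,w_m\in W.\tag{2}$$
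Put $\mathcal H(C)=0$ if $C$ is empty or is an affine subspace that is not coisotropic. A product $X\times Y$ is a flat exactly when $(X,Y)$ is not thin. We shall see that
$$\mathcal H(C)\cap\mathcal H(C')=\mathcal H(C\cap C'),\qquad \mathcal H(X\times Y)=\mathcal D(X,Y).\tag{3}$$

**Theorem 2.** *Let $\mathcal A$ be a prime family of tame subsets of $E$. Let each of $M_1,\dots,M_\ell$ be either $\mathcal S'_A$ with $A\in\mathcal A$, or $\mathcal H(C)$ with $C$ a flat. Then there are subspaces $P_I\subset\mathcal S'(E)$, for $\emptyset\ne I\subset\{1,\dots,\ell\}$, whose sum is direct and which satisfy*
$$M_i=\bigoplus_{I\ni i}P_I\qquad(1\le i\le \ell).$$
*In particular, all these spaces $\mathcal S'_A$ and $\mathcal H(C)$ generate a distributive lattice.*

**Corollary 3.** *Let $\mathcal X,\mathcal Y$ be arbitrary finite sets of affine subspaces of $E$ and $F$.*

(a) *We have $\mathcal D(\cup\mathcal X,\cup\mathcal Y)=\sum_{(X,Y)\text{ not thin}}\mathcal D(X,Y)$.*

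(b) *If $C_1,\dots,C_\ell$ are the products $X\times Y$, the Mayer–Vietoris complex*
$$\cdots\to\bigoplus_{a<b}\mathcal H(C_a\cap C_b)\to\bigoplus_a\mathcal H(C_a)\to\mathcal D(\cup\mathcal X,\cup\mathcal Y)\to0$$
*is exact.*

(c) *The sum in* (a) *is direct if and only if, for all distinct $(X,Y),(X',Y')\in\mathcal X\times\mathcal Y$, the pair $(X\cap X',Y\cap Y')$ has an empty member or is thin.*

This contains the Sun–Zhu theorem. Indeed, suppose no pair is thick. If $(X\times Y)\cap(X'\times Y')$ is a flat, then both products are flats of the minimal dimension $n$, so they coincide.

Theorem 2 also handles any number of transforms at once, for example several fractional Fourier transforms.

**Corollary 4.** *Let $\operatorname{char}k\neq2$. For $1\le a\le s$, let $\Phi_a$ be a metaplectic operator, so that $\Phi_a\rho(z)\Phi_a^{-1}=\rho(\gamma_az)$ with $\gamma_a\in\mathrm{Sp}(V)$. Let $\mathcal X_a$ be a finite set of affine subspaces of $E$. Then*
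$$\{f:\operatorname{supp}\Phi_af\subset\cup\mathcal X_a\text{ for all }a\}=\sum_{(X_a)\in\prod\mathcal X_a}\mathcal H\Big(\bigcap_a\gamma_a^{-1}(X_a\times F)\Big).$$

The use of difference operators to remove part of the spectrum comes from [SZ]. The new steps are to treat the increments of these operators as additional variables, to remove those variables by descent, and then to merge one flat into the support condition. Section 6 shows that tameness cannot be dropped, and that finite unions of affine subspaces on the Fourier side cannot be replaced by locally finite unions.

## 2. Lemmas on supports

We use Schwartz's structure theorem (cf. [H, Theorem 2.3.5]). A tempered distribution on $G'\times G$ supported in $\{a\}\times G$ is uniquely a finite sum
$$\sum_\alpha\partial^\alpha\delta_a\otimes g_\alpha,\qquad g_\alpha\in\mathcal S'(G),\tag{4}$$
with only $\alpha=0$ in the non-archimedean case. Its support is $\{a\}\times\bigcup\operatorname{supp}g_\alpha$. Formula (1) follows by Fourier transformation. Indeed, monomials are linearly independent on every nonempty open set, so the sum in (1) has support $U+\bigcup\operatorname{supp}g_\alpha$.

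Let $G,Q$ be finite-dimensional $k$-spaces, and let $B\subset G\times Q$ be tame. Define
$$B^{(0)}=\{x:\{x\}\times Q\subset B\},$$
$$B^{(p)}=\{(x,q_1,\dots,q_p):(x,q_i)\in B\text{ for some }i\}\qquad(p\ge1).$$
These sets are tame, by the Tarski–Seidenberg theorem in the archimedean case. Let $\Omega^{p}$ be the complement of $B^{(p)}$ in $G\times Q^p$. Then $\Omega^p\subset\Omega^0\times Q^p$.

**Lemma 2.1.** *There is a smooth function $\beta$ on $\Omega^0\times Q$ with the following properties.*

1. *Its support lies in $\Omega^1$ and is proper over $\Omega^0$.*
2. *$\int\beta(x,q)\,dq=1$ for all $x\in\Omega^0$.*
3. *For each $p\ge0$, the map $\phi\mapsto\beta(x,q_0)\phi(x,q_1,\dots,q_p)$ from $C_c^\infty(\Omega^p)$ to $C_c^\infty(\Omega^{p+1})$ is continuous for the Schwartz topologies of the ambient vector spaces.*

*Proof.* If $k$ is non-archimedean, partition $\Omega^0$ into compact open sets $K_i$ for which there are nonempty compact open sets $O_i$ with $K_i\times O_i\subset\Omega^1$. Take $\beta=\sum_i1_{K_i\times O_i}/\operatorname{vol}(O_i)$.

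Let $k$ be archimedean and $\Omega^0\neq\emptyset$. Put
$$\varrho(x,q)=\min\{\operatorname{dist}((x,q),B),\,(1+|(x,q)|)^{-1}\},\qquad\sigma(x)=\max_q\varrho(x,q),$$
and $d(x)=\min\{1,\operatorname{dist}(x,B^{(0)})\}$. The function $\sigma$ is semialgebraic, 1-Lipschitz, at most 1, and positive exactly on $\Omega^0$. Its minimum on $\{|x|\le\tau,\ d(x)\ge1/\tau\}$ is a positive, nonincreasing, semialgebraic function of large $\tau$. It is therefore bounded below by a negative power of $\tau$. Thus, for some $c,N>0$,
$$\sigma(x)\ge c\,d(x)^N(1+|x|)^{-N}.\tag{5}$$

The norms $4|\cdot|/\sigma(x)$ form a slowly varying metric on $\Omega^0$. By Whitney's construction [H, Theorem 1.4.10], there are points $x_i\in\Omega^0$ and a locally finite smooth partition of unity $(\chi_i)$ on $\Omega^0$, of bounded overlap, such that
$$\operatorname{supp}\chi_i\subset\{|x-x_i|\le\sigma_i/4\},\qquad|\partial^\alpha\chi_i|\le C_\alpha\sigma_i^{-|\alpha|},$$
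where $\sigma_i=\sigma(x_i)$. Choose $q_i$ with $\varrho(x_i,q_i)=\sigma_i$. Let $\eta$ be a smooth function of integral 1 supported in $\{|q|\le1/4\}$, and set
$$\beta(x,q)=\sum_i\chi_i(x)\,\sigma_i^{-\dim_{\mathbb R}Q}\,\eta\big((q-q_i)/\sigma_i\big).$$

The $i$-th term is supported within distance $\sigma_i/2$ of $(x_i,q_i)$, hence in $\Omega^1$. On its support, $|q|\le\sigma_i^{-1}$ and $\sigma(x)$ is comparable to $\sigma_i$. This gives properties 1 and 2. Together with (5), it also bounds each $(1+|q|)^l|\partial^\alpha\beta|$ by a constant times a power of $(1+|x|)/d(x)$.

A function $\phi\in C_c^\infty(\Omega^p)$ vanishes to infinite order on $B^{(0)}\times Q^p$. By Taylor's formula, each quantity
$$\sup\, d(x)^{-l}\,(1+|(x,q_1,\dots,q_p)|)^l\,|\partial^\alpha\phi|$$
is bounded by a Schwartz seminorm of $\phi$. Leibniz's rule now gives property 3. ∎

The next lemma is classical, and is due to Łojasiewicz in the archimedean case.

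**Lemma 2.2.** *If $A,A'\subset G$ are tame, then $\mathcal S'_{A\cup A'}=\mathcal S'_A+\mathcal S'_{A'}$.*

*Proof.* Take $Q=k$, disjoint open balls $O,O'\subset Q$, and $\Omega^1=(A^c\times O)\cup(A'^c\times O')$. Then $\Omega^0=(A\cap A')^c$. Integrating $\beta\phi$ over $O$ and over $O'$ splits each $\phi\in C_c^\infty(\Omega^0)$, linearly and continuously, as $\phi_1+\phi_2$ with $\phi_1\in C_c^\infty(A^c)$ and $\phi_2\in C_c^\infty(A'^c)$.

Given $f\in\mathcal S'_{A\cup A'}$, extend $\phi\mapsto\langle f,\phi_2\rangle$ to $g\in\mathcal S'(G)$ by Hahn–Banach. Then $g\in\mathcal S'_A$ and $f-g\in\mathcal S'_{A'}$. ∎

For a distribution $g$ on $G\times Q^p$, define the Čech differential
$$(\delta g)(x,q_0,\dots,q_p)=\sum_{i=0}^p(-1)^ig(x,q_0,\dots,q_{i-1},q_{i+1},\dots,q_p).$$
It satisfies $\delta^2=0$ and maps $\mathcal S'_{B^{(p)}}$ into $\mathcal S'_{B^{(p+1)}}$.

**Lemma 2.3.** *Put $K^p=\mathcal S'(G\times Q^p)/\mathcal S'_{B^{(p)}}$. The complex $0\to K^0\to K^1\to K^2\to\cdots$ is exact.*

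*Proof.* By Hahn–Banach, $K^p$ is the space of functionals on $C_c^\infty(\Omega^p)$ that are continuous for the Schwartz topology. The transpose of the map in Lemma 2.1 is therefore a map $\kappa:K^{p+1}\to K^p$, given by
$$(\kappa g)(x,q_1,\dots,q_p)=\int\beta(x,q_0)\,g(x,q_0,\dots,q_p)\,dq_0.$$
In $\kappa\delta g$, the term $i=0$ equals $g$, because $\int\beta\,dq_0=1$. The other terms sum to $-\delta\kappa g$, and they are absent in degree 0. So $\kappa$ is a contracting homotopy. ∎

## 3. Supports in phase space

The induction needs parameters. Let $T$ be a finite-dimensional $k$-space. Translations by $V$ act on the first factor of $V\times T$, and $\rho$ acts on the first variable of $\mathcal S'(E\times T)$.

### 3.1. Cylinders

Let $W\subset V$ be isotropic. A **cylinder of type $W$** is a closed $W^\perp$-invariant subset of $V\times T$.

A **chart** for $W$ is a pair $(\iota,\Phi)$ such that:

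* $\iota:E\to V$ is linear and $\iota(E)+W^\perp=V$;
* $\Phi$ is a composition of invertible linear substitutions, partial Fourier transforms and multiplications by $\psi(\text{quadratic form})$, all in the $E$-variable;
* for each $w\in W$, the operator $\Phi\rho(w)\Phi^{-1}$ is multiplication by $\psi(\omega(\iota x,w))$.

Charts exist. If $W=U\oplus U'$ is split, choose coordinates $x=(x',x'')$ with $U=\{x''=0\}$, and dual coordinates on $F$. Take $\Phi$ to be the Fourier transform in $x'$, and $\iota(y',x'')=((0,x''),(y',0))$.

If $\operatorname{char}k\ne2$ and $W$ is arbitrary, choose $\gamma\in\mathrm{Sp}(V)$ with $\gamma W\subset0\oplus F$. Weil's operator [W] has the stated form and satisfies $\Phi\rho(z)\Phi^{-1}=\rho(\gamma z)$. Take $\iota x=\gamma^{-1}(x,0)$.

For a cylinder $Z$ of type $W$, define
$$\mathcal H(Z)=\{f\in\mathcal S'(E\times T):\ (\iota x,t)\in Z\text{ for all }(x,t)\in\operatorname{supp}\Phi f\}.$$

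*This space does not depend on the chart.* Write $a\in C_c^\infty((V/W^\perp)\times T)$ as $a(z,t)=\int_W\tilde a(w,t)\psi(\omega(z,w))\,dw$, and put
$$\operatorname{Op}(a)=\int_W\tilde a(w,t)\rho(w)\,dw.$$
In every chart, this operator is multiplication by $a(\iota x,t)$. Hence $f\in\mathcal H(Z)$ if and only if $\operatorname{Op}(a)f=0$ for every $a$ whose support misses $Z/W^\perp$.

*It does not depend on the type either.* A cylinder of types $W$ and $W'$ also has type $W\cap W'$, and a chart for $W$ or $W'$ is a chart for $W\cap W'$.

For $T=0$, the split charts give $\mathcal H(A\times F)=\mathcal S'_A$ and $\mathcal H(E\times Y)=\mathcal D(E,Y)$. We use two further properties.

**(H1)** On cylinders of a common type, $\mathcal H$ preserves inclusions and arbitrary intersections. It takes finite unions of tame cylinders of a common type to sums. This follows from Lemma 2.2 in a chart.

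**(H2)** For $v\in V$, we have $\rho(v)\mathcal H(Z)=\mathcal H(Z+v)$. Indeed, $\rho(v)^{-1}\rho(w)\rho(v)=\psi(\omega(v,w))\rho(w)$, and so $\rho(v)^{-1}\operatorname{Op}(a)\rho(v)=\operatorname{Op}(a(\cdot+v))$.

### 3.2. Stacks and difference operators

A **$W$-stack** is a finite, possibly empty, union $S$ of cosets of $W^\perp$, where $W$ is isotropic. We also write $S$ for the cylinder $S\times T$, whatever the current parameter space is.

For $\mathbf w=(w_1,\dots,w_m)\in W^m$ and $Z\subset V\times T$, put
$$w_I=\sum_{i\in I}w_i,\qquad Z[\mathbf w]=\bigcup_{\emptyset\ne I\subset\{1,\dots,m\}}(Z+w_I),\qquad Z_W=\bigcap_{w\in W}(Z+w).$$
Thus $Z_W$ is the union of the $W$-cosets contained in $Z$. It is tame if $Z$ is.

Let $S$ be a $W$-stack and $f\in\mathcal H(S)$. There are $m\ge1$ and $z_1,\dots,z_m\in V$ such that
$$\prod_{i=1}^m\big(1-\psi(-\omega(z_i,w_i))\rho(w_i)\big)f=0\qquad\text{for all }\mathbf w\in W^m.\tag{6}$$
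To see this, list a point of each flat of $S$ more times than the order of $\Phi f$. Once suffices if $k$ is non-archimedean. In the chart, the product is a smooth function vanishing on $\operatorname{supp}\Phi f$ to an order greater than the order of $\Phi f$. It therefore annihilates $\Phi f$ [H, Theorem 2.3.3].

Conversely, (2) forces $\iota(\operatorname{supp}\Phi f)\subset z+W^\perp$. So the two definitions of $\mathcal H(C)$ for a flat agree.

Write the operator in (6) as $1-R_{\mathbf w}$. Then $R_{\mathbf w}$ is a linear combination of the $\rho(w_I)$ with $I\neq\emptyset$. By (H2), for every cylinder $Z$,
$$R_{\mathbf w}f=f,\qquad R_{\mathbf w}\mathcal H(Z)\subset\mathcal H(Z[\mathbf w]).\tag{7}$$

### 3.3. Prime cylinders

A family of closed subsets of $V\times T$ is **prime** if, for each $t\in T$, its slices over $t$ form a prime family in $V$. A set $Z$ is prime if the family $\{Z\}$ is.

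A prime family remains prime when we adjoin translates, finite unions, arbitrary intersections, or stacks. The first two cases are clear.

For intersections, suppose an affine subspace $X$ is covered by finitely many intersections of translates of members, and lies in none of them. From each intersection choose a translate not containing $X$. These translates cover $X$, a contradiction.

For stacks, a finite union of flats not containing $X$ is nowhere dense in $X$. It can therefore be omitted from any finite closed cover of $X$.

We use these facts freely. Note also that, for members $Z,Z'$ of a prime family,
$$(Z\cup Z')_W=Z_W\cup Z'_W.\tag{8}$$

**Lemma 3.1.** *If $Z$ is prime and $m\ge1$, then $\bigcap_{\mathbf w\in W^m}Z[\mathbf w]=Z_W$.*

*Proof.* The inclusion $\supset$ is clear. If $z\notin Z_W$, then $z+W$ lies in no $W$-translate of $Z$. By primality, it is not covered by finitely many of them. We can therefore choose $w_1,\dots,w_m\in W$ successively so that
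$$z-w_i\notin\bigcup_{I\subset\{1,\dots,i-1\}}(Z+w_I),$$
where $I=\emptyset$ is included. Then $z\notin Z[\mathbf w]$. ∎

**Lemma 3.2.** *Let $Z$ be a tame prime cylinder of type $W_0$, and let $S$ be a $W$-stack. Then $Z_W$ and $S$ have the common type $W+(W_0\cap W^\perp)$, and*
$$\mathcal H(Z)\cap\mathcal H(S)=\mathcal H(Z_W\cap S).$$
*This intersection is additive in each argument: it takes finite unions of $W$-stacks to sums, and likewise finite unions within a prime family of tame cylinders of type $W_0$.*

*Proof.* The subspace $W+(W_0\cap W^\perp)$ is isotropic. Its orthogonal is $W^\perp\cap(W_0^\perp+W)$, which preserves both $S$ and $Z_W$.

If $f\in\mathcal H(Z)\cap\mathcal H(S)$, then $f\in\mathcal H(Z[\mathbf w])$ for all $\mathbf w$, by (7). So $f\in\mathcal H(Z_W)$, by Lemma 3.1 and (H1). Since $\mathcal H(Z_W)\subset\mathcal H(Z)$, the formula follows from (H1). Additivity follows from the formula, (8) and (H1). ∎

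Apply this to a $W'$-stack $Z=S'$. If $W\perp W'$, then $S'_W=S'$, and $S\cap S'$ is a $(W+W')$-stack. Otherwise $S'_W=\emptyset$. Hence
$$\mathcal H(S)\cap\mathcal H(S')=\begin{cases}\mathcal H(S\cap S')&\text{if }W\perp W',\\0&\text{otherwise.}\end{cases}\tag{9}$$
A nonempty intersection of cosets of $W^\perp$ and $W'^\perp$ is coisotropic exactly when $W\perp W'$. This proves the first identity in (3). The second follows by intersecting $X\times F$ with $E\times Y$.

## 4. The main proposition

**Proposition 4.1.** *For every $r\ge0$, the following statement holds.*

$(\mathrm P_r)$ *For every parameter space $T$, every tame prime cylinder $S_0\subset V\times T$ and all stacks $S_1,\dots,S_r$, the spaces $M_j=\mathcal H(S_j)$ satisfy*
$$M_j\cap\sum_{l\ne j}M_l=\sum_{l\ne j}(M_j\cap M_l)\qquad(0\le j\le r).\tag{10}$$

The inductive step uses the following descent lemma.

**Lemma 4.2.** *Assume $(\mathrm P_{s'})$ for all $s'\le s$. Let $\mathbf Z\subset V\times T\times Q$ be a tame cylinder whose slices $Z^q\subset V\times T$, for $q\in Q$, form a prime family. Let $S_1,\dots,S_s$ be stacks, and put*
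$$\mathcal N^p=\sum_{j=1}^s\mathcal H(S_j\times T\times Q^p).$$
*If $f\in\mathcal S'(E\times T)$ and $f\otimes1\in\mathcal N^1+\mathcal H(\mathbf Z)$, then $f\in\mathcal N^0+\mathcal H(\bigcap_qZ^q)$.*

*Proof.* Form the sets $\mathbf Z^{(p)}$ as in Section 2, so that $\mathbf Z^{(0)}=\bigcap_qZ^q$. Each is a tame prime cylinder with parameter space $T\times Q^p$. The spaces
$$K^p(\mathcal N)=\big(\mathcal N^p+\mathcal H(\mathbf Z^{(p)})\big)/\mathcal H(\mathbf Z^{(p)})\qquad(p\ge0)$$
form a complex under $\delta$. We show by induction on $s$ that this complex is exact. For $s=0$ it is zero.

Let $s=1$, and let $S_1$ be a $W$-stack. Put $\mathbf B=\mathbf Z_W\cap S_1$. Then
$$(\mathbf Z^{(p)})_W\cap S_1=\mathbf B^{(p)}.$$
This follows from (8) for $p\geq1$, and from the definitions for $p=0$. Lemma 3.2 gives
$$K^p(\mathcal N)\cong\mathcal H(S_1\times T\times Q^p)/\mathcal H(\mathbf B^{(p)}).$$
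Use a chart for the common type of $\mathbf Z_W$ and $S_1$. In it, $\iota^{-1}(S_1)$ is a finite union of cosets of a subspace $E''\subset E$. By (4), our complex is a direct sum, indexed by these cosets and by multi-indices $\alpha$, of complexes as in Lemma 2.3 with $G=E''\times T$. So it is exact.

Let $s\ge2$. For each parameter space $T\times Q^p$, put
$$\mathcal N'=\sum_{j<s}\mathcal H(S_j),\qquad\mathcal M=\mathcal H(S_s),\qquad\mathcal N''=\sum_{j<s}\big(\mathcal H(S_j)\cap\mathcal H(S_s)\big).$$
By $(\mathrm P_s)$,
$$\mathcal M\cap\big(\mathcal N'+\mathcal H(\mathbf Z^{(p)})\big)=\mathcal N''+\big(\mathcal M\cap\mathcal H(\mathbf Z^{(p)})\big).$$
Thus $K(\mathcal N')\cap K(\mathcal M)=K(\mathcal N'')$, and there is a short exact sequence of complexes
$$0\to K(\mathcal N'')\to K(\mathcal N')\oplus K(\mathcal M)\to K(\mathcal N)\to0.$$
By (9), $\mathcal N''$ comes from at most $s-1$ stacks, which do not depend on $p$. The first two complexes are therefore exact by induction, and so is the third.

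Finally, the class of $f\otimes1=\delta f$ lies in $K^1(\mathcal N)$ and is a cocycle. By exactness there is $h\in\mathcal N^0$ with $(f-h)\otimes1\in\mathcal H(\mathbf Z)$. Reading supports in a chart gives $f-h\in\mathcal H(\mathbf Z^{(0)})$. ∎

*Proof of Proposition 4.1.* The inclusion $\supset$ in (10) is trivial, as are the cases $r\le1$. Let $r\ge2$, and assume $(\mathrm P_s)$ for all $s<r$.

It suffices to prove (10) for $j=r$. The cases $j\ge1$ then follow by symmetry. For $j=0$, suppose $f_0=f_1+\dots+f_r$ with $f_l\in M_l$. By the case $j=r$, write $f_r=\sum_{l<r}g_l$ with $g_l\in M_r\cap M_l$. Then apply $(\mathrm P_{r-1})$ to
$$f_0-g_0=\sum_{l=1}^{r-1}(f_l+g_l).$$

So let $f\in M_r$, and suppose
$$f=f_0+\dots+f_{r-1},\qquad f_l\in M_l.$$
For $l\ge1$, let $S_l$ be a $W_l$-stack, and put $W=W_r$. Choose $m$ and the operators $R_{\mathbf w}$, $\mathbf w\in W^m$, for $f$ as in (7).

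**Case 1: $W\not\subset W_j^\perp$ for some $1\le j<r$.**

In $V/W_j^\perp$, the image of $W$ is infinite and the image of $S_j$ is finite. Choosing $w_1,\dots,w_m$ successively, we can arrange that $S_j\cap S_j[\mathbf w]=\emptyset$. For $l<r$, put
$$\tilde S_l=S_l\cup S_l[\mathbf w],\qquad\tilde M_l=\mathcal H(\tilde S_l).$$
Then $\tilde S_0$ is a tame prime cylinder and the other $\tilde S_l$ are stacks. Let $J=\{0,\dots,r-1\}\setminus\{j\}$.

By (7), $\sum_{l<r}(1-R_{\mathbf w})f_l=0$, and the $l$-th term lies in $\tilde M_l$. So $(\mathrm P_{r-1})$ and the additivity in Lemma 3.2 give
$$f_j-R_{\mathbf w}f_j\ \in\ \sum_{l\in J}(\tilde M_j\cap\tilde M_l)\ \subset\ \sum_{l\in J}(M_j\cap\tilde M_l)+\mathcal H(S_j[\mathbf w]).$$
Now $R_{\mathbf w}f_j\in\mathcal H(S_j[\mathbf w])$ and $M_j\cap\mathcal H(S_j[\mathbf w])=0$. Hence $f_j\in\sum_{l\in J}\tilde M_l$, and therefore $f\in\sum_{l\in J}\tilde M_l$.

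This last relation involves only $r-1$ stacks, counting $S_r$. By $(\mathrm P_{r-1})$,
$$f\in\sum_{l\in J}(M_r\cap\tilde M_l).$$
Each $\tilde S_l$ is a finite union of $W$-translates of $S_l$, so $(\tilde S_l)_W=(S_l)_W$ by (8). Lemma 3.2 gives $M_r\cap\tilde M_l=M_r\cap M_l$, which finishes this case.

**Case 2: $W\subset W_l^\perp$ for all $1\le l<r$.**

Now $S_1,\dots,S_{r-1}$ are $W$-invariant. Put $Z=S_0$, $Q=W^m$ and
$$\mathbf Z=\{(z,\mathbf w)\in(V\times T)\times Q:\ z\in Z[\mathbf w]\}.$$
This is a tame cylinder, and its slices $Z[\mathbf w]$ form a prime family.

The family $\mathbf w\mapsto R_{\mathbf w}f_l$ defines a distribution $\mathbf f_l$ on $E\times T\times Q$ by
$$\langle\mathbf f_l,\phi\rangle=\int_Q\langle R_{\mathbf w}f_l,\phi(\cdot,\mathbf w)\rangle\,d\mathbf w.$$
It is tempered: it is a finite sum of terms obtained from $f_l\otimes1$ by an invertible linear substitution and multiplication by $\pm\psi(\text{polynomial})$.

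A chart acts only on the $E$-variable. Applying (7) under the integral in a chart therefore shows that $\mathbf f_0\in\mathcal H(\mathbf Z)$, and that $\mathbf f_l\in\mathcal H(S_l\times T\times Q)$ for $1\le l<r$. Also $f\otimes1=\sum_{l<r}\mathbf f_l$, since $R_{\mathbf w}f=f$. Lemmas 4.2 and 3.1 now give
$$f=g+h,\qquad g\in\mathcal H(Z_W),\quad h\in\sum_{l=1}^{r-1}M_l.$$

By Lemma 3.2, $Z_W$ and $S_r$ have a common type. So $Z^*=Z_W\cup S_r$ is a single tame prime cylinder, and $h=f-g\in\mathcal H(Z^*)$. Apply $(\mathrm P_{r-1})$ to $Z^*,S_1,\dots,S_{r-1}$, and then the additivity in Lemma 3.2. We obtain
$$h=h'+h'',\qquad h'\in\sum_{l=1}^{r-1}(M_r\cap M_l),\quad h''\in\mathcal H(Z_W).$$
Then $f-h'=g+h''$ lies in $M_r\cap\mathcal H(Z_W)\subset M_r\cap M_0$. This proves (10) for $j=r$. ∎

## 5. Proofs of the theorems

*Proof of Theorem 2.* For nonempty $I$, put $M_I=\bigcap_{i\in I}M_i$. We first verify
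$$M_I\cap\sum_{j\notin I}M_j=\sum_{j\notin I}(M_I\cap M_j).\tag{11}$$
This is Jónsson's condition for distributivity [J].

The sets $A\times F$, for $A\in\mathcal A$, form a prime family of tame cylinders of type $0\oplus F$. By (3), either $M_I=0$, or
$$M_I=\mathcal S'_{A'}\cap\mathcal H(C'),$$
where $A'$ is an intersection of members of $\mathcal A$ and $C'$ is a flat. We allow $A'=E$ and $C'=V$.

List the $M_j$ with $j\notin I$ as $\mathcal S'_{A_a}$ and $\mathcal H(C_b)$, and put $A=\bigcup_aA_a$. Let $f$ belong to the left side of (11). Proposition 4.1, applied to $A\times F$, the $C_b$ and $C'$, gives
$$f=g+h,\qquad g\in\mathcal S'_A,\quad h\in\sum_b\mathcal H(C_b\cap C').$$
Here $h=f-g$ is supported in $A\cup A'$. Apply Proposition 4.1 to $(A\cup A')\times F$ and those $C_b\cap C'$ that are flats. By Lemma 3.2, we get $h=h'+h''$ with $h''\in\mathcal S'_A$ and
$$h'\in\sum_b\big(\mathcal S'_{A'}\cap\mathcal H(C_b\cap C')\big)=\sum_b\big(M_I\cap\mathcal H(C_b)\big).$$
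Then $f-h'=g+h''$ lies in $\mathcal S'_{A\cap A'}\cap\mathcal H(C')$. By Lemma 3.2 again, this space equals $\sum_a(M_I\cap\mathcal S'_{A_a})$. This proves (11).

The rest is standard linear algebra. Choose a complement $P_I$ of $\sum_{j\notin I}M_{I\cup\{j\}}$ in $M_I$. Downward induction on $I$ gives $M_I=\sum_{J\supset I}P_J$.

Suppose $\sum_Jp_J=0$, with $p_J\in P_J$ not all zero. Choose $I$ minimal with $p_I\ne0$. Every other $J$ with $p_J\neq0$ contains an index outside $I$. So $p_I$ lies in the left side of (11), hence in the right side. This contradicts the choice of $P_I$, so the sum of the $P_J$ is direct. ∎

*Proof of Theorem 1.* Assume (a). By Lemma 2.2, applied on $E$ and on $F$,
$$\mathcal D\Big(\bigcup_iA_i,\bigcup_jY_j\Big)=\Big(\sum_i\mathcal S'_{A_i}\Big)\cap\Big(\sum_j\mathcal H(E\times Y_j)\Big).$$
By the distributivity in Theorem 2, this equals $\sum_{i,j}\mathcal D(A_i,Y_j)$.

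Assume (b). Let $X\subset A_1\cup\dots\cup A_s$ be an affine subspace, with $A_i\in\mathcal A$, and put $Y=L(X)^\circ$. A Haar measure on $X$ lies in $\mathcal D(\bigcup A_i,Y)$, so it is a sum of distributions $f_i\in\mathcal D(A_i,Y)$. A given point $x\in X$ lies in $\operatorname{supp}f_i$ for some $i$. By (1), this support is $L(X)$-invariant. Hence $X=x+L(X)\subset A_i$. As $\mathcal A$ is translation-invariant, it is prime. ∎

*Proof of Corollary 3.* Affine subspaces form a prime family, so (a) follows from Theorem 1 and (3).

For (b), apply Theorem 2 to the spaces $\mathcal H(C_a)$, discarding those that are zero. By (3), the complex becomes the direct sum over $I$ of $P_I$ tensored with the augmented chain complex of the simplex with vertex set $I$. Each of these is exact.

By (b), the sum in (a) is direct exactly when $\mathcal H(C_a\cap C_b)=0$ for all $a\neq b$. A chart shows that $\mathcal H(C)\ne0$ for every flat $C$. This gives (c). ∎

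*Proof of Corollary 4.* By (2), $\Phi_a^{-1}\mathcal H(C)=\mathcal H(\gamma_a^{-1}C)$. By Lemma 2.2, the left side of the asserted identity is
$$\bigcap_a\ \sum_{X\in\mathcal X_a}\mathcal H\big(\gamma_a^{-1}(X\times F)\big).$$
Expand this using Theorem 2 and (3). ∎

## 6. Sharpness

### 6.1. Tameness cannot be dropped

Let $E=\mathbb R^3$. For $j\geq1$, put $\epsilon_j=e^{-2j}$ and $\nu_j=\epsilon_j\sum_{l\in\mathbb Z}\delta_{l\epsilon_j}$. Consider the positive measures
$$\mu_1=\sum_je^j\,\nu_j\otimes1\otimes\delta_j,\qquad\mu_2=\sum_je^j\,1\otimes\nu_j\otimes\delta_j,\qquad\mu_0=\sum_je^j\,1\otimes1\otimes\delta_j.$$
They grow exponentially, so they are not tempered. However, $|\langle\nu_j-1,\phi\rangle|\le\epsilon_j\|\phi'\|_{L^1}$, so $\mu_1-\mu_0$ and $\mu_2-\mu_0$ are tempered. Their Fourier transforms are supported in $Y_1=\{y_2=0\}$ and $Y_2=\{y_1=0\}$ respectively.

Let $A=\operatorname{supp}\mu_1\cup\operatorname{supp}\mu_2$. This is a locally finite union of lines, so its translates form a prime family. We have $\mu_1-\mu_2\in\mathcal D(A,Y_1\cup Y_2)$.

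Suppose $\mu_1-\mu_2=g_1-g_2$ with $g_i\in\mathcal D(A,Y_i)$. By (1), $\operatorname{supp}g_i\subset\operatorname{supp}\mu_i$. So $g_1-\mu_1=g_2-\mu_2$ is supported in the discrete set $\operatorname{supp}\mu_1\cap\operatorname{supp}\mu_2$. It is also annihilated by a power of $\partial/\partial x_2$, and hence is zero. This would make $\mu_1$ tempered, a contradiction. Therefore
$$\mathcal D(A,Y_1\cup Y_2)\ne\mathcal D(A,Y_1)+\mathcal D(A,Y_2).$$

### 6.2. The Fourier side cannot be a locally finite union

For non-archimedean $k$, Theorem 1 allows the $A_i$ to be closed countable unions of affine subspaces. One cannot allow such sets on both sides. Over $\mathbb R$, the obstruction is the Poisson summation formula. Here is a non-archimedean substitute.

Let $E=F=k$, normalized so that $\widehat{1_{\mathcal O}}=1_{\mathcal O}$ for the ring of integers $\mathcal O$. Let $B_j=\varpi^{-j}\mathcal O$, with $\varpi$ a uniformizer. Let $\mathcal S_j$ be the finite-dimensional space of test functions $\phi$ such that $\phi$ and $\hat\phi$ are supported in $B_j$. These spaces exhaust $C_c^\infty(k)$, and $\mathcal S_0=\mathbb C\,1_{\mathcal O}$.

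We construct finitely supported measures $\mu_j,\nu_j$ with $\mu_j(\phi)=\nu_j(\hat\phi)$ on $\mathcal S_j$, starting from $\mu_0=\nu_0=\delta_0$. The functional $\mu_j(\phi)-\nu_j(\hat\phi)$ on $\mathcal S_{j+1}$ vanishes on $\mathcal S_j$. That subspace is the common kernel of the evaluations $\phi(x)$ and $\hat\phi(y)$ with $x,y\notin B_j$. So the functional is a finite combination of these evaluations. We obtain $\mu_{j+1},\nu_{j+1}$ by adding finitely many point masses outside $B_j$.

The limit $\mu$ of the $\mu_j$ has locally finite support $A\ni0$ and locally finite Fourier support $B$. Locally finite sets form a prime family of tame sets. Nevertheless, since $\mathcal D(\{0\},B)=0$,
$$\mu\notin\mathcal D(\{0\},B)+\mathcal D(A\setminus\{0\},B).$$

So Theorem 1 does not extend to arbitrary prime families on both sides. The case of nonlinear algebraic sets on both sides is not decided here.
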